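\documentclass[10pt]{article}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thmnonsep}}
\newtheorem*{introB}{Theorem \ref{thmsep}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\FA}{\mathfrak{F}_{\!\mathcal{A}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Map}{\mathsf{Map}}

\title{\large\textbf{The Order of Dehn Twists in Quantum Representations\\ via the Frobenius Form of the Canonical End}}
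\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the formulae of M\"uller and Woike for the order of a Dehn twist on the spaces of conformal blocks of a possibly non-semisimple modular category. For non-separating and for separating curves alike, it suffices to evaluate on one explicit vector, built from the Frobenius form and the augmentation of the canonical end. The argument covers the handlebody group representations of all unimodular finite ribbon categories, and it yields the minimal polynomial as well as the order. As an application, we exhibit faithfully represented free abelian subgroups of rank $3g-3$ whenever the ribbon twist has infinite order.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

A modular category $\cA$ gives rise to a \emph{modular functor} $\FA$ \cite{Ly,BW}. It attaches to every closed oriented surface $\Sigma$ a finite-dimensional vector space $\FA(\Sigma)$, the \emph{space of conformal blocks}, on which the mapping class group acts projectively. A first test of how much of the group is seen by such a representation is the order with which the Dehn twists act.

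If $\cA$ is semisimple and defined over $\mathbb{C}$, these orders are finite by Vafa's Theorem, see \cite{Et}. Beyond semisimplicity they can be infinite. This was observed in \cite{BCGP}, and it was established in \cite{DGGPR} for all essential curves in the case of the small quantum group of $\mathfrak{sl}_2$. M\"uller and Woike \cite[Theorems~4.8 and~5.1]{MW} then found the answer for every modular category. It involves the ribbon twist $\theta$ and the canonical end $\bA=\int_{X\in\cA}X\otimes X^\vee$. We write $|-|\in\mathbb{N}\cup\{\infty\}$ for the order of an automorphism.

\begin{introA}
For a modular category $\cA$ and a closed surface $\Sigma$ of genus $g\ge1$, the Dehn twist about a non-separating simple closed curve has order $|\theta|$ in $\PGL(\FA(\Sigma))$.
\end{introA}

\begin{introB}
For a modular category $\cA$ and a closed surface $\Sigma$, the Dehn twist about a simple closed curve that divides $\Sigma$ into parts of genus $g',g''\ge1$ has order $\min\{|\theta_{\bA^{\otimes g'}}|,|\theta_{\bA^{\otimes g''}}|\}$ in $\PGL(\FA(\Sigma))$.
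\end{introB}

They deduce criteria for the Johnson kernels and the Torelli groups to act trivially; the Torelli criterion has since been refined for fusion categories \cite{CNW}.

To our knowledge, the proof in \cite{MW} is so far the only one in this generality. It reduces the order of $\theta$ to that of its component at a projective generator (Proposition~3.1 there), uses the Nakayama functor to express the conformal blocks through zeroth Hochschild cohomology (Lemma~4.3), and constructs a series of monomorphisms (Lemmas~4.5, 4.6, 5.4 and Proposition~4.7). This gives the order in the general linear group. The projective order is then obtained by applying the result a second time, to the Deligne product of $\cA$ with its mirror image.

The purpose of this note is to show that all of these steps can be omitted. We stay in the dual space of conformal blocks $\cA(\bA^{\otimes g},I)$, as it comes out of the gluing axiom. The algebra $\bA$ has a Frobenius form $\lambda$ and an augmentation $\varepsilon$, and its powers $\bA^{\otimes p}$ carry non-degenerate pairings $\beta_p$. We evaluate a polynomial in the Dehn twist on the single vector
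\[
\lambda\otimes\varepsilon^{\otimes(g-1)}\quad\text{(non-separating case)},\qquad
\beta_{g'}\otimes\varepsilon^{\otimes(g''-g')}\quad\text{(separating case, $g'\le g''$)}.
\]
By non-degeneracy, the result vanishes only if the polynomial annihilates $\theta$, respectively $\theta_{\bA^{\otimes g'}}$. For the polynomial $x^n-c$, the equation $\theta_I=\id_I$ then forces $c=1$, so the projective order comes out directly.

As in \cite[Theorems~4.1 and~5.2]{MW}, the results hold for the handlebody group representations of any unimodular finite ribbon category. Our versions, Theorems~\ref{thmnonsepH} and~\ref{thmsepH}, determine in addition the minimal polynomials. We use no result of \cite{MW}. The inputs are the construction of the representations (Section~\ref{secmf}) and the Frobenius property of $\bA$ (Section~\ref{secend}), which involves neither the braiding nor the twist. Section~\ref{secapp} contains an application to commuting Dehn twists and is not needed for the main theorems.

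The ingredients have precedents. Explicit vectors are used for the small quantum group in \cite[Section~5.2]{DGGPR}. That $\lambda$ detects natural endomorphisms of the identity functor is the injectivity of the Fourier transform of \cite[Section~5]{ShChar}. Our vector for the separating case is, up to duality, a particular choice of the one in the proof of \cite[Theorem~5.2]{MW}, and the splitting of the unit of $\bA$ by $\varepsilon$ occurs at the very end of that proof. The contribution of this note is the observation that the Frobenius form and this splitting are enough.

\section{Modular and ansular functors}\label{secmf}

We work over an algebraically closed field $k$ of any characteristic. Throughout, $\cA$ is a unimodular finite ribbon category with simple unit $I$, and we suppress associators and unitors. The ribbon twist $\theta$ is a natural automorphism of the identity functor with $\theta_I=\id_I$ and $\theta_{X^\vee}=\theta_X^\vee$. For $f\in k[x]$, the equation $f(\theta)=0$ means $f(\theta_X)=0$ for all $X\in\cA$. Every modular category is factorizable \cite{ShNondeg} and hence unimodular \cite[Proposition~4.5]{ENO}.

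The \emph{ansular functor} $\hA$ of $\cA$ \cite{cyclic,ansular} assigns to a handlebody $H$ with $n$ disks in its boundary a right exact functor $\hA(H)\colon\cA^{\boxtimes n}\to\mathsf{vect}$ with an action of the handlebody group $\Map(H)$. We need its definition in genus zero, its gluing rule, and its relation to $\FA$. References are \cite[Theorem~6.4 and Section~7]{cyclic} and, for our right exact conventions, \cite[Theorem~6.2 and Section~8.1]{BW}.

\begin{itemize}
\item[(M1)] The standard ball with $n$ disks is sent to $X_1\boxtimes\dots\boxtimes X_n\mapsto\cA(X_1\otimes\dots\otimes X_n,I)^*$. The Dehn twist about the standard curve around the consecutive disks $i,\dots,j$ acts through $\theta_{X_i\otimes\dots\otimes X_j}$.
\item[(M2)] Gluing two disks amounts to inserting $\Delta=\int_{X\in\cA}X\boxtimes X^\vee$ into the two corresponding slots. This identification is equivariant for the mapping classes of the handlebody before gluing.
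\item[(M3)] If $\cA$ is modular and $H$ has no disks, there is a $\Map(H)$-equivariant isomorphism $\FA(\partial H)\cong\hA(H)$.
\end{itemize}

Property (M1) fixes the handedness of our Dehn twists. The opposite choice inverts the operators and has no effect on orders. From now on, $H$ is a handlebody of genus $g\ge1$ without disks. A \emph{meridian} is an essential simple closed curve in $\partial H$ that bounds a disk in $H$.

\section{The canonical end}\label{secend}

Let $\pi_X\colon\bA\to X\otimes X^\vee$ be the projections of the end. The object $\bA$ is an algebra whose unit $u$ and product $m$ are defined by
\[
\pi_X\,u=\coev_X,\qquad \pi_X\,m=(\id_X\otimes\ev_X\otimes\id_{X^\vee})(\pi_X\otimes\pi_X),
\]
see \cite[Section~3.2]{ShChar}. The augmentation $\varepsilon:=\pi_I\colon\bA\to I$ satisfies $\varepsilon u=\id_I$. Precomposing with $\id_Y\otimes u^{\otimes r}$, we therefore get for any $\varphi\colon Y\to I$ and $r\ge0$
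\begin{equation}\label{cancel1}
\varphi\otimes\varepsilon^{\otimes r}=0\quad\Longrightarrow\quad\varphi=0 .
\end{equation}

A pairing $\beta\colon Y\otimes Y\to I$ is \emph{non-degenerate} if its adjoint $\beta^\flat\colon Y\to Y^\vee$ is invertible. For $a\colon Y\to Y$, the adjoint of $\beta(a\otimes\id_Y)$ is $\beta^\flat a$. Thus, for non-degenerate $\beta$,
\begin{equation}\label{cancel2}
\beta(a\otimes\id_Y)=0\quad\Longrightarrow\quad a=0 .
\end{equation}

Unimodularity enters through the following standard fact \cite[Theorem~6.1]{ShUni}. It is stated there for the lift of $\bA$ to the Drinfeld center, and we forget the half braiding.

\begin{itemize}
\item[(F)] The canonical end of a unimodular finite tensor category is a Frobenius algebra: there is a morphism $\lambda\colon\bA\to I$ such that the pairing $\lambda m$ is non-degenerate.
\end{itemize}

In particular $\bA\cong\bA^\vee$. Hence $\bA^{\otimes p}\cong(\bA^{\otimes p})^\vee$, so each $\bA^{\otimes p}$ admits a non-degenerate pairing $\beta_p$.

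Define $T\colon\bA\to\bA$ by $\pi_XT=(\theta_X\otimes\id_{X^\vee})\pi_X$. For every $f\in k[x]$, we have
\begin{equation}\label{eqT}
\pi_X\,f(T)=(f(\theta_X)\otimes\id_{X^\vee})\,\pi_X,\qquad f(T)\,m=m\,(f(T)\otimes\id_\bA).
\end{equation}
The first equation is immediate. The second holds because $\pi_X$ turns both sides into $(f(\theta_X)\otimes\ev_X\otimes\id_{X^\vee})(\pi_X\otimes\pi_X)$.

We can now spell out (M1) and (M2) for a single Dehn twist.

\begin{lemma}\label{lemmaaction}
Let $d$ be the Dehn twist about a meridian $\gamma$ of $H$. There is an isomorphism $\hA(H)^*\cong\cA(\bA^{\otimes g},I)$ under which the transpose $D$ of $\hA(d)$ is precomposition with
\begin{itemize}
\item[(i)] $T\otimes\id_{\bA^{\otimes(g-1)}}$ if $\gamma$ is non-separating,
\item[(ii)] $\theta_{\bA^{\otimes g'}}\otimes\id_{\bA^{\otimes g''}}$ if $\gamma$ separates $\partial H$ into parts of genus $g'$ and $g''$.
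\end{itemize}
\end{lemma}

\begin{proof}
Cut $H$ into a ball along $g$ disks. In case~(i), let the first cut be along a disk bounded by $\gamma$. In case~(ii), make the first $g'$ cuts on one side of $\gamma$ and the remaining ones on the other. Identify the result with the standard ball so that the $j$-th cut produces the disks $2j-1$ and $2j$, and so that $\gamma$ is the standard curve around the disk $1$ in case~(i) and around the disks $1,\dots,2g'$ in case~(ii).

The exact functor $\otimes\colon\cA\boxtimes\cA\to\cA$ sends the end $\Delta$ to the end $\bA$, so (M1) and (M2) give the isomorphism. In case~(i), $d$ acts through the natural automorphism $\theta_X\otimes\id_Y$ of this functor, evaluated at the first copy of $\Delta$. By naturality with respect to the projections of $\Delta$, this is $T$. In case~(ii), it acts through $\theta$ evaluated at the image of $\Delta^{\boxtimes g'}$ under the monoidal product, which is $\bA^{\otimes g'}$.
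\end{proof}

The operators $\hA(d)$ and $D$ are annihilated by the same polynomials, so we may work with $D$. Its projective order is the least $n\ge1$ such that $x^n-c$ annihilates it for some $c\in k^\times$, and is infinite if there is no such $n$.

\section{Dehn twists about non-separating simple closed curves}

We begin with the statement for handlebodies.

\begin{theorem}\label{thmnonsepH}
Let $\cA$ be a unimodular finite ribbon category and $d$ the Dehn twist about a non-separating meridian of $H$. A polynomial $f\in k[x]$ annihilates $\hA(d)$ if and only if $f(\theta)=0$. The order of $\hA(d)$ in $\PGL(\hA(H))$ is $|\theta|$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemmaaction}, $f(D)$ is precomposition with $f(T)\otimes\id$. If $f(\theta)=0$, then $f(T)=0$ by \eqref{eqT}, and so $f(D)=0$.

Conversely, let $f(D)=0$. Evaluation on $\lambda\otimes\varepsilon^{\otimes(g-1)}$ gives $\lambda f(T)=0$ by \eqref{cancel1}. Hence
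\[
\lambda m\,(f(T)\otimes\id_\bA)=\lambda f(T)\,m=0 ,
\]
and $f(T)=0$ by \eqref{cancel2}. For every $X$, it follows that $(f(\theta_X)\otimes\id_{X^\vee})\coev_X=\pi_Xf(T)u=0$. The zigzag identity gives $f(\theta_X)=0$.

In particular, $D^n=c\id$ is equivalent to $\theta^n=c\id$. Since $\theta_I=\id_I$, the latter holds exactly when $c=1$ and $\theta^n=\id$.
\end{proof}

\begin{theorem}\label{thmnonsep}
For a modular category $\cA$ and a closed surface $\Sigma$ of genus $g\ge1$, the Dehn twist about a non-separating simple closed curve has order $|\theta|$ in $\PGL(\FA(\Sigma))$.
\end{theorem}

\begin{proof}
Every essential simple closed curve on $\Sigma$ is a meridian of some handlebody with boundary $\Sigma$. Apply (M3) and Theorem~\ref{thmnonsepH}.
\end{proof}

\begin{remark}
For $g\ge2$, one can evaluate on $\beta_1\otimes\varepsilon^{\otimes(g-2)}$ instead. This uses only the self-duality of the object $\bA$, which is also an input in \cite{MW}. For a modular category, (F) is already part of Lyubashenko's construction: $\lambda$ is dual to the integral of the coend, and $\lambda m$ is dual to the non-degenerate copairing that defines the $S$-transformation, see \cite[Proposition~2.2 and (2.11)]{HR}.
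\end{remark}

\section{Dehn twists about separating simple closed curves}

For separating curves, the result is the following.

\begin{theorem}\label{thmsep}
For a modular category $\cA$ and a closed surface $\Sigma$, the Dehn twist about a simple closed curve that divides $\Sigma$ into parts of genus $g',g''\ge1$ has order $\min\{|\theta_{\bA^{\otimes g'}}|,|\theta_{\bA^{\otimes g''}}|\}$ in $\PGL(\FA(\Sigma))$.
\end{theorem}

As before, (M3) reduces this to a statement for handlebodies.

\begin{theorem}\label{thmsepH}
Let $\cA$ be a unimodular finite ribbon category and $d$ the Dehn twist about a meridian that separates $\partial H$ into parts of genus $g'\le g''$. A polynomial $f\in k[x]$ annihilates $\hA(d)$ if and only if $f(\theta_{\bA^{\otimes g'}})=0$. The order of $\hA(d)$ in $\PGL(\hA(H))$ is
\[
|\theta_{\bA^{\otimes g'}}|=\min\{|\theta_{\bA^{\otimes g'}}|,|\theta_{\bA^{\otimes g''}}|\}.
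\]
\end{theorem}

\begin{proof}
Put $t=\theta_{\bA^{\otimes g'}}$ and $r=g''-g'$. By Lemma~\ref{lemmaaction}, $f(D)$ is precomposition with $f(t)\otimes\id$, so $f(t)=0$ implies $f(D)=0$.

Conversely, let $f(D)=0$. Evaluation on $\beta_{g'}\otimes\varepsilon^{\otimes r}$ gives $\beta_{g'}(f(t)\otimes\id)=0$ by \eqref{cancel1}, and then $f(t)=0$ by \eqref{cancel2}.

In particular, $D^n=c\id$ is equivalent to $t^n=c\id$. This forces $c=1$, because $\varepsilon^{\otimes g'}t=\theta_I\,\varepsilon^{\otimes g'}=\varepsilon^{\otimes g'}\neq0$. The projective order is therefore $|t|$. Finally, the split monomorphism $\id\otimes u^{\otimes r}\colon\bA^{\otimes g'}\to\bA^{\otimes g''}$ intertwines the twists by naturality, so $|t|\le|\theta_{\bA^{\otimes g''}}|$.
\end{proof}

\section{An application to commuting Dehn twists}\label{secapp}

The role of $\varepsilon$ above is to discard handles by labeling them with $I$. The same device applies to several curves at once. Let $\gamma_e$, for $e\in E$, be meridians bounding disjoint disks that cut $H$ into balls, and let $d_e$ be their Dehn twists. The \emph{dual graph} has these balls as vertices and $E$ as its set of edges. For integers $(n_e)_{e\in E}$ and a subgraph $C$, we write $n(C)=\sum_{e\in C}n_e$.

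\begin{proposition}\label{propcycle}
If $\prod_e d_e^{n_e}$ acts on $\hA(H)$ by a scalar, then $\theta^{n(C)}=\id$ for every embedded cycle $C$ of the dual graph.
\end{proposition}

\begin{proof}
Choose an edge $e_0$ of $C$ and a spanning tree containing the other edges of $C$. Cutting at the $g$ edges outside the tree turns $H$ into a ball with $2g$ disks. As the curves $\gamma_e$ are disjoint, we can identify it with the standard ball so that each of them is a standard curve around consecutive disks. Call the two disks coming from $e_0$ \emph{special}. Then $\gamma_e$ encloses exactly one special disk if and only if $e\in C$.

The projection $\Delta\to I\boxtimes I$ is non-zero with simple target, hence an epimorphism. Applying it to the $g-1$ non-special pairs of slots gives, by right exactness, a surjection $\hA(H)\to\cA(\bA,I)^*$. By (M1) and the naturality of $\theta$, each $d_e$ descends to this quotient. It acts there through $\id_\bA$, $T$ or $\theta_\bA$ according to whether $\gamma_e$ encloses zero, one or two special disks. Here either special disk gives $T$, by $\theta_{X^\vee}=\theta_X^\vee$ and dinaturality. Moreover, $\theta_\bA$ acts trivially on $\cA(\bA,I)$ because $\theta_I=\id_I$.

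Thus $T^{n(C)}$ acts on $\cA(\bA,I)$ by a scalar, and Theorem~\ref{thmnonsepH} in genus one gives $\theta^{n(C)}=\id$.
\end{proof}

For the graph with one vertex and $g$ loops, this recovers the faithfulness result for $\mathbb{Z}^g$ in \cite[Proposition~6.3]{MW}. The corresponding question for $\mathbb{Z}^{3g-3}$ is left open there. We can answer it for a class of pants decompositions.

\begin{corollary}
Let $\cA$ be a modular category with $|\theta|=\infty$, and let $\Sigma$ be a closed surface of genus $g\ge2$. If the dual graph of a pants decomposition of $\Sigma$ is $3$-edge-connected, then the group $\mathbb{Z}^{3g-3}$ generated by its Dehn twists embeds into $\PGL(\FA(\Sigma))$.
\end{corollary}

\begin{proof}
Take a handlebody in which the curves are meridians, and suppose that $\prod_e d_e^{n_e}$ acts by a scalar. By Proposition~\ref{propcycle}, $n(C)=0$ for every embedded cycle $C$. The graph is trivalent and $3$-edge-connected, so it has no loops, and by Menger's Theorem the endpoints of any edge $e$ are joined by three edge-disjoint paths. By trivalence, one of them is $e$, and the other two, $P$ and $Q$, share no interior vertex. Therefore
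\[
2n_e=n(e\cup P)+n(e\cup Q)-n(P\cup Q)=0 . \qedhere
\]
\end{proof}

Such decompositions exist for every $g\ge2$: take as dual graph a $(2g-2)$-gon with an additional edge between each pair of opposite vertices. We make no claim about other pants decompositions.

\end{document}
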